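# A short proof of the Huang–Yuan rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Yuan proved that a local holomorphic isometry into a product of projective spaces, with real weights of either sign, is rigid in each factor, provided the source has an irreducible polynomial potential and the weights satisfy a noncancellation condition. We give a short proof of their theorem, and of its version for compact Hermitian symmetric spaces, under the original hypotheses. A determinant computation shows that the isometry equation remains true when a $\mathbb Q$-linear functional is applied to its weights. Noncancellation provides a functional that turns every weight into a positive integer. The theorem then follows from unique factorization of polynomials.

## 1. Introduction

### The theorems

Write $\omega_{FS}=\sqrt{-1}\,\partial\bar\partial\log(1+|w|^2)$ for the Fubini–Study form on any complex projective space. The weights are real numbers $c_1,\dots,c_k$ satisfying the *noncancellation condition*

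$$
\sum_{i=1}^k q_ic_i=0\ \text{ with all } q_i\in\mathbb Q_{\ge0}\quad\Longrightarrow\quad q_1=\dots=q_k=0. \tag{N}
$$

In [HY] the positive weights are written $\mu_l$ and the negative ones $-\lambda_j$. The hypothesis there is
$\operatorname{span}_{\mathbb Q_{\ge0}}\{\mu_l\}\cap\operatorname{span}_{\mathbb Q_{\ge0}}\{\lambda_j\}=\{0\}$,
which is equivalent to (N). The following are Theorems 1.1 and 1.2 of [HY].

**Theorem 1.** *Let $M$ be a simply connected complex manifold of dimension $n\ge1$ with a real-analytic Kähler form $\omega$, not necessarily complete. Suppose that on a connected coordinate neighbourhood $U$ containing the origin,*
$$
\omega=\sqrt{-1}\,\partial\bar\partial\log h(z,\bar z),\qquad
h(z,\xi)=h_0+\sum_{|\alpha|,|\beta|>0}h_{\alpha\beta}z^\alpha\xi^\beta ,
$$
*where $h$ is an irreducible polynomial and $h(z,\bar z)>0$. Let $c_1,\dots,c_k$ satisfy (N), and let $F_i:U\to\mathbb P^{N_i}$ be nonconstant holomorphic maps with*
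$$
\omega=\sum_{i=1}^k c_i\,F_i^*\omega_{FS}\quad\text{on }U. \tag{1}
$$
*Then each $F_i$ extends to a holomorphic immersion $\widetilde F_i:M\to\mathbb P^{N_i}$. Moreover $\widetilde F_i^*\omega_{FS}=m_i\omega$ for positive integers $m_i$ with $\sum c_im_i=1$.*

**Theorem 2.** *Let $M,M_1,\dots,M_k$ be irreducible Hermitian symmetric spaces of compact type. Normalize their Kähler–Einstein forms $\omega,\omega_1,\dots,\omega_k$ to have maximal holomorphic sectional curvature $2$, as for $\omega_{FS}$. Let $U\subset M$ be a nonempty connected open set, and let $c_1,\dots,c_k$ satisfy (N). Suppose $F_i:U\to M_i$ are nonconstant holomorphic maps with $\omega=\sum c_iF_i^*\omega_i$ on $U$.*

*Then each $F_i$ extends to a holomorphic embedding $\widetilde F_i:M\to M_i$. Moreover $\widetilde F_i^*\omega_i=m_i\omega$ for positive integers $m_i$ with $\sum c_im_i=1$.*

### Previous work

For positive, commensurable weights, the Segre and Veronese embeddings reduce the problem to Calabi's theory [C]. For general weights this reduction is not directly available: a product of projective spaces with incommensurable weights has no holomorphic isometric embedding into a projective space, even after rescaling [C; HY, Remark 6.1].

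The only complete proof of Theorems 1 and 2 that I know is the original one. It has three stages:

1. The maps are shown to be Nash algebraic [HY, §3].
2. They are shown to be single-valued, using monodromy, Puiseux expansions and a long induction on the numbers of positive and negative weights [HY, §§2, 4].
3. Theorem 2 is obtained by a further continuation argument along minimal rational curves [HY, §5].

Two later papers are closely related. Loi and Mossa [LM, Theorem 2.2] proved a transcendence theorem for products of powers with $\mathbb Q$-linearly independent exponents. Their proof follows stage 1, using the algebraic implicit function theorem and Puiseux series. They applied it to replace positive real weights by positive integers when comparing flag manifolds with bounded homogeneous domains.

Xiao [X] recently proved the analogue of Theorem 2 for bounded symmetric domains with source of dimension at least two. He first proves algebraicity, using residues on the Zariski closure of the graph, and then studies the resulting algebraic covers.

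### What is new

The theorems are those of Huang and Yuan; the contribution here is the proof. Its main observation is that (1) and (N) force **the same maps** to satisfy a second equation
$$
a\,\omega=\sum_{i=1}^k a_i\,F_i^*\omega_{FS},\qquad a,a_1,\dots,a_k\ \text{positive integers}. \tag{2}
$$
Thus irrationality and negative signs are removed together, before anything is known about the maps.

For example, take the weights $(\sqrt2+\frac14,\ \frac14,\ -\sqrt2)$ of [HY, Example 6.2]. Applying the functional $x+y\sqrt2\mapsto 8x-y$, where $x,y\in\mathbb Q$, to the coefficients of (1) gives
$$
8\omega=F_1^*\omega_{FS}+2F_2^*\omega_{FS}+F_3^*\omega_{FS}.
$$

Lemma 3 below supplies the functional, and Lemma 4 shows that it may be applied. Lemma 4 is in essence a special case of the Loi–Mossa theorem, but we prove it directly from the formula for the derivative of a determinant.

All three stages above then become unnecessary. We use no Nash functions, Puiseux series, monodromy, induction or rational curves, and no result of [HY], [LM] or [X]. Beyond textbook facts, Theorem 1 needs only the following classical result, which enters in the last step exactly as it does in [HY].

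**Calabi's extension theorem** [C]. *Let $M$ be a simply connected complex manifold with a real-analytic Kähler form $\omega'$, and let $B\subset M$ be a nonempty connected open set. Every holomorphic map $F:B\to\mathbb P^N$ with $F^*\omega_{FS}=\omega'$ extends to a holomorphic map on $M$ satisfying the same equation.*

The other ingredients have the following sources. Lemma 3 is Gordan's theorem of the alternative [G] over $\mathbb Q$. Taking traces and residues of logarithmic derivatives is a standard device of differential algebra; see Ax [A] and Rosenlicht [R]. Differentiating in one polarized variable, passing to a transcendence basis in the other, and integrating back from the origin is an idea from [HY, §3].

## 2. Changing the weights

**Lemma 3.** *Suppose $c_1,\dots,c_k$ satisfy (N), and let $V\subset\mathbb R$ be the $\mathbb Q$-span of $1,c_1,\dots,c_k$. There is a $\mathbb Q$-linear map $\ell:V\to\mathbb Q$ such that $\ell(1)$ is an integer and every $\ell(c_i)$ is a positive integer.*

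*Proof.* Identify $V$ with $\mathbb Q^s\subset\mathbb R^s$, and let $v_i$ be the vector corresponding to $c_i$. Suppose $0$ lies in the convex hull of the $v_i$. By Carathéodory's theorem it is a convex combination of affinely independent ones. The coefficients are the unique solution of a rational linear system, so they are rational. This contradicts (N).

Hence some linear form on $\mathbb R^s$ is positive on every $v_i$. This is an open condition, so the form can be chosen rational. Now clear denominators. ∎

**Lemma 4.** *Let $B\subset\mathbb C^n$ be a ball centred at $0$. For $0\le i\le k$ let*
$$
H_i(z,\xi)=1+\sum_j f_{ij}(z)\,g_{ij}(\xi) \tag{3}
$$
*be a finite sum, with $f_{ij},g_{ij}$ holomorphic on $B$ and vanishing at $0$. Suppose that $|H_i-1|<1$ on $B\times B$ and that, with principal logarithms,*
$$
\sum_{i=0}^k c_i\log H_i=0 \tag{4}
$$
*for some real numbers $c_0,\dots,c_k$. Let $\ell$ be a $\mathbb Q$-linear functional on their $\mathbb Q$-span such that every $a_i=\ell(c_i)$ is an integer. Then $\prod_{i=0}^k H_i^{a_i}=1$.*

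*Proof.* Let $K$ be the field of meromorphic functions on $B$ generated over $\mathbb C$ by the $f_{ij}$. For each fixed $\xi\in B$, the functions $H_i(\cdot,\xi)$ and $\partial_{\xi_r}H_i(\cdot,\xi)$ belong to $K$, and $H_i(\cdot,\xi)\neq0$. Fix $\eta\in B$ and put
$$
u=\prod_i H_i(\cdot,\eta)^{a_i}\in K .
$$
Since $u(0)=1$, it suffices to show that $u$ is constant. Suppose it is not.

*Passing to determinants.* Being nonconstant, $u$ is transcendental over $\mathbb C$. Extend it to a transcendence basis $t_1=u,t_2,\dots,t_d$ of $K$. Since $K$ is finitely generated, it has finite dimension $D\ge1$ over $L=\mathbb C(t_1,\dots,t_d)$.

Fix a basis of $K$ over $L$, and let $\rho(f)$ be the matrix of multiplication by $f\in K$. Then $\rho:K\to\operatorname{Mat}_D(L)$ is an $L$-algebra homomorphism, and in particular $\rho(u)=t_1I$. We regard the matrix entries as rational functions of independent complex variables $t=(t_1,\dots,t_d)$. Define
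$$
A_i(t,\xi)=\rho\big(H_i(\cdot,\xi)\big)=I+\sum_j g_{ij}(\xi)\,\rho(f_{ij}),\qquad P_i=\det A_i .
$$
For each $\xi$, the matrix $A_i(\cdot,\xi)$ is invertible over $L$, so $P_i(\cdot,\xi)$ is a nonzero rational function. Also $P_i(t,0)=1$.

Write $P_i(t,\eta)=t_1^{\nu_i}p_i(t)/q_i(t)$, where $\nu_i\in\mathbb Z$ and the polynomials $p_i,q_i$ are not divisible by $t_1$. From $\prod_iP_i(t,\eta)^{a_i}=\det\rho(u)=t_1^D$ we obtain
$$
\sum_i a_i\nu_i=D. \tag{5}
$$

*The determinants inherit the relation.* The finite-sum formula for $A_i$ shows that $\partial_{\xi_r}A_i=\rho(\partial_{\xi_r}H_i)$. By Jacobi's formula and the $\xi_r$-derivative of (4),
$$
\sum_i c_i\frac{\partial_{\xi_r}P_i}{P_i}
=\sum_i c_i\operatorname{tr}\big(A_i^{-1}\partial_{\xi_r}A_i\big)
=\operatorname{tr}\rho\Big(\sum_i c_i\frac{\partial_{\xi_r}H_i}{H_i}\Big)=0
\qquad(1\le r\le n).
$$
Put $S=\sum_i c_i\,\partial_{t_1}P_i/P_i$. Mixed partial derivatives commute, so
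$$
\partial_{\xi_r}S=\partial_{t_1}\Big(\sum_i c_i\frac{\partial_{\xi_r}P_i}{P_i}\Big)=0 .
$$
Fix any $t$ outside the poles of the finitely many matrices $\rho(f_{ij})$. Since $P_i(\cdot,0)\equiv1$, the function $S(t,\cdot)$ is meromorphic on $B$, and is holomorphic with value $0$ at $\xi=0$. Its derivatives vanish, so it is identically zero.

*Taking a residue.* Setting $\xi=\eta$ gives an identity of rational functions,
$$
0=S(t,\eta)=\frac{\sum_i c_i\nu_i}{t_1}+\sum_i c_i\Big(\frac{\partial_{t_1}p_i}{p_i}-\frac{\partial_{t_1}q_i}{q_i}\Big).
$$
The last sum has denominator prime to $t_1$, so $\sum_i c_i\nu_i=0$. The $\nu_i$ are integers, so applying $\ell$ gives $\sum_i a_i\nu_i=0$. This contradicts (5). ∎

## 3. Proof of Theorem 1

**Step 1: potentials.** Divide $h$ by $h_0>0$, so that $h(0,0)=1$. After unitary changes of coordinates in the targets, we can write $F_i=[1:f_i]$ on a small ball $B\subset U$ centred at $0$, with $f_i=(f_{ij})_j$ and $f_i(0)=0$. Put
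$$
H_i(z,\xi)=1+\sum_j f_{ij}(z)\,\overline{f_{ij}(\bar\xi)}\quad(1\le i\le k),\qquad H_0=h,\qquad c_0=-1 .
$$
Every $H_i$, including $H_0$, has the form (3). Shrink $B$ so that $|H_i-1|<1$ on $B\times B$.

The function $\Theta=\sum_{i=0}^k c_i\log H_i$ vanishes when $z=0$ and when $\xi=0$. Its Taylor series therefore contains only terms $z^\alpha\xi^\beta$ with $\alpha,\beta\ne0$. Equation (1) says that $\partial\bar\partial\,\Theta(z,\bar z)=0$, so these terms vanish too. Thus (4) holds.

**Step 2: positive integer weights.** Take $\ell$ from Lemma 3. Set $a=\ell(1)$, and $a_i=\ell(c_i)\ge1$ for $1\le i\le k$. Lemma 4 gives
$$
\prod_{i=1}^k H_i^{a_i}=h^{a}. \tag{6}
$$
Putting $\xi=\bar z$ and applying $\sqrt{-1}\,\partial\bar\partial\log$ gives $a\omega=\sum a_iF_i^*\omega_{FS}$ on $B$. Each $F_i$ is nonconstant on $B$, because $U$ is connected. So the right side is semipositive and not identically zero, and hence $a>0$. This proves (2) on $B$.

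**Step 3: the maps are polynomials.** Multiplying out (6) on $\xi=\bar z$ gives a finite sum of squares,
$$
h(z,\bar z)^a=\prod_{i=1}^k\Big(1+\sum_j|f_{ij}(z)|^2\Big)^{a_i}=\sum_s|\varphi_s(z)|^2 .
$$
The $\varphi_s$ are holomorphic, and every $f_{ij}$ occurs among them because $a_i\ge1$.

Write $\varphi_s=\sum_\alpha\varphi_{s\alpha}z^\alpha$. The coefficient of $z^\alpha\bar z^\alpha$ on the right is $\sum_s|\varphi_{s\alpha}|^2$. The left side is a polynomial, so this coefficient is zero for all large $|\alpha|$. Hence every $f_{ij}$ is a polynomial.

**Step 4: factorization and extension.** Now (6) is an identity in $\mathbb C[z,\xi]$, and each $H_i$ divides $h^a$. Since $h$ is irreducible and $H_i(0,0)=h(0,0)=1$,
$$
H_i=h^{m_i} \tag{7}
$$
for an integer $m_i\ge0$. In fact $m_i\ge1$, because $f_i\not\equiv0$. Thus $F_i^*\omega_{FS}=m_i\omega$ on $B$, and (1) gives $\sum c_im_i=1$.

Calabi's theorem, applied to $(M,m_i\omega)$, extends $F_i|_B$ to a holomorphic map $\widetilde F_i:M\to\mathbb P^{N_i}$ with $\widetilde F_i^*\omega_{FS}=m_i\omega$. This map is an immersion because $m_i\omega$ is positive definite. It agrees with $F_i$ on $U$ by the identity theorem. ∎

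## 4. Proof of Theorem 2

We use the following standard facts about an irreducible Hermitian symmetric space $M$ of compact type, with $\omega$ normalized as in Theorem 2. See [NT], [M] and [FHX, §2].

**(a)** $M$ is simply connected. Its first canonical embedding $\iota:M\to\mathbb P^N$ satisfies $\iota^*\omega_{FS}=\omega$, and $\iota^*\mathcal O(1)$ generates $\operatorname{Pic}(M)\cong\mathbb Z$.

**(b)** Every point of $M$ is the origin of a Zariski-open chart $\mathbb C^n\subset M$, the Harish-Chandra chart. In suitable unitary coordinates on $\mathbb P^N$, one has $\iota(z)=[1:\psi(z)]$ on this chart, where $\psi$ is polynomial and $\psi(0)=0$.

Centre such a chart at a point of $U$. Then $\omega=\sqrt{-1}\,\partial\bar\partial\log h(z,\bar z)$ for the nonconstant polynomial
$$
h(z,\xi)=1+\sum_j\psi_j(z)\,\overline{\psi_j(\bar\xi)} .
$$

**The polynomial $h$ is irreducible.** This is known (see [FHX]), but here is a proof. By (a), the class of every nonzero effective divisor on $M$ is a positive integer multiple of the hyperplane class. So a hyperplane section cannot be a sum of two nonzero effective divisors, and is therefore reduced and irreducible. For fixed $\xi$, the nonzero polynomial $h(\cdot,\xi)$ defines the restriction of such a divisor to $\mathbb C^n$. Hence $h(\cdot,\xi)$ is irreducible or constant.

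Suppose $h=pq$ with $p,q$ nonconstant. Since $h(0,\xi)=1$, both $p(0,\xi)$ and $q(0,\xi)$ are constant. So both $p$ and $q$ must involve $z$. For generic $\xi$ they then split $h(\cdot,\xi)$ into two nonconstant factors, a contradiction.

**Extension.** Let $\iota_i:M_i\to\mathbb P^{N_i}$ be the first canonical embeddings. Apply Theorem 1 to the maps $\iota_i\circ F_i$ on a small ball about the origin. It gives holomorphic immersions $\Phi_i:M\to\mathbb P^{N_i}$ and positive integers $m_i$ with $\Phi_i^*\omega_{FS}=m_i\omega$ and $\sum c_im_i=1$.

The analytic set $\Phi_i^{-1}(\iota_i(M_i))$ contains that ball, so it is all of $M$. Hence $\widetilde F_i=\iota_i^{-1}\circ\Phi_i$ is a holomorphic immersion $M\to M_i$ with $\widetilde F_i^*\omega_i=m_i\omega$. It agrees with $F_i$ on the connected set $U$.

**Injectivity.** For two points of a projective space put
$$
\delta([v],[w])=\frac{|\langle v,w\rangle|^2}{|v|^2|w|^2}.
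$$
This equals $1$ exactly when $[v]=[w]$. By (7), for $x,y$ near the origin,
$$
\delta\big(\Phi_i(x),\Phi_i(y)\big)=\frac{|H_i(x,\bar y)|^2}{H_i(x,\bar x)\,H_i(y,\bar y)}=\delta\big(\iota(x),\iota(y)\big)^{m_i}.
$$
The two outer expressions are real-analytic on $M\times M$, so they agree everywhere. Therefore $\Phi_i(x)=\Phi_i(y)$ implies $\iota(x)=\iota(y)$, and hence $x=y$. Since $M$ is compact, the injective immersion $\widetilde F_i$ is an embedding. ∎

## 5. A by-product

Steps 1 and 2 of Section 3 use only that $h$ has the form (3). Extension therefore needs neither polynomiality nor irreducibility.

**Corollary 5.** *In Theorem 1, replace the hypothesis that $h$ is an irreducible polynomial by the hypothesis that $h$ has the form (3) near the origin. Then every $F_i$ still extends holomorphically to $M$. In particular, this holds for any simply connected $M$ whose metric is induced by a holomorphic immersion into some $\mathbb P^N$.*

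*Proof.* Steps 1 and 2 give (2) on $B$. Let $\sigma$ be the Segre–Veronese embedding of $\prod_i\mathbb P^{N_i}$ of multidegree $(a_1,\dots,a_k)$, normalized so that $\sigma^*\omega_{FS}=\sum a_i\operatorname{pr}_i^*\omega_{FS}$. By (2), the map $\sigma\circ(F_1,\dots,F_k)$ pulls $\omega_{FS}$ back to $a\omega$. It extends to $M$ by Calabi's theorem, and the extension stays in the image of $\sigma$ by the identity theorem. Compose it with $\sigma^{-1}$. ∎
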